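\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\apart}[1]{\mathrel{\#_{#1}}}
\DeclareMathOperator{\diam}{diam}

\title[No universal $F_\sigma$ equivalence relation: a diagonal proof]
{A diagonal proof that there is no universal $F_\sigma$ equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved that for every $F_\sigma$ equivalence relation $F$ on a Polish
space there is an $F_\sigma$ linear subspace of $\ell_2$ whose coset relation
has no Baire-measurable reduction to $F$. We give a short proof by
diagonalization: we list the candidate reductions, and for each of them we put
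into the subspace one vector that defeats it. The proof uses no ordinals,
well-founded trees or tensor products.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{reduction} of an equivalence relation $E$ to an equivalence relation
$F$ is a map $f$ such that $x\mathrel{E}x'\iff f(x)\mathrel{F}f(x')$. For a
linear subspace $H$ of a Banach space, $E_H$ denotes the relation $x-x'\in H$.

\begin{maintheorem}[Wang {\cite[Theorem 1.1]{W1}}]
For every $F_\sigma$ equivalence relation $F$ on a Polish space $Y$, there is an
$F_\sigma$ linear subspace $H$ of the real Hilbert space $\ell_2$ such that the
$F_\sigma$ equivalence relation $E_H$ has no Baire-measurable reduction to $F$.
In particular, there is no universal $F_\sigma$ equivalence relation under Borel
reducibility.
\end{maintheorem}

\subsection*{Previous work}
Rosendal proved that every $K_\sigma$ equivalence relation is Borel reducible to
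bounded difference of real sequences, and asked whether every $F_\sigma$
equivalence relation is too \cite[Proposition 19 and Problem 28]{R}. Wang has
given two proofs that the answer is no.

The first \cite{W1} proves the theorem above. It compares two transfinite
derivatives and builds subspaces of arbitrarily high countable rank by
transfinite recursion, with an infinite tensor construction at limit stages.

The second \cite{W2} shows that the coset relations of $F_\sigma$ linear
subspaces of $\ell_1$ do not all Borel reduce to any one \emph{Borel}
equivalence relation. It uses operators on $\ell_1$ attached to trees, an
$F_\sigma$ lemma for symmetric finite-rank tensors, a two-step nilpotent Polish
group, and a further reduction to linear cosets. The contradiction comes from
Borel category quantification, the Kuratowski--Ulam theorem, Souslin's theorem,
and the non-Borelness of the set of ill-founded trees.

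\subsection*{What is new}
We prove the theorem above in full by a direct diagonal argument, which needs
none of this machinery. We list the candidate reductions as $g_\alpha$, for
$\alpha\in\N^\N$, and fix linearly independent vectors $e$ and $b(\alpha)$.
Using the transitivity of $F$, we choose a real number $\tau(\alpha)$,
continuously in $\alpha$, so that $g_\alpha$ sends some two points differing by
$b(\alpha)+\tau(\alpha)e$ to different $F$-classes. The span of the vectors
$b(\alpha)+\tau(\alpha)e$ is the required subspace.

The same proof works in every infinite-dimensional separable real Banach space;
see the final remark. It does use that $F$ is $F_\sigma$, so it does not recover
the result of \cite{W2} on arbitrary Borel targets.

Besides the Baire category theorem, we use two textbook facts.
\begin{itemize}
\item[(A)] A Baire-measurable map between Polish spaces has a continuous
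restriction to a dense $G_\delta$ set \cite[8.38]{K}.
\item[(B)] A nonempty $G_\delta$ subset of a Polish space is a continuous image
of $\N^\N$ \cite[3.11 and 7.9]{K}.
\end{itemize}
The three lemmas below rest on known ideas, and we prove them in full.
Lemma~\ref{span} is a simplified variant of \cite[Proposition 5.3]{W1}.
Lemma~\ref{select} is a case of Michael's zero-dimensional selection
theorem \cite{M}. Lemma~\ref{codes} is the folklore universal partial continuous
function. The idea of coding reductions modulo meager sets and testing them on a
fixed translation also appears in \cite[Lemma 3.1]{W2}.

\section{Three lemmas}

Let $\NN=\N^\N$. For $s\in\N^{<\N}$, the cylinder $[s]$ is the set of
$\alpha\in\NN$ extending $s$. We realize $\ell_2$ as the real Hilbert space $X$
with an orthonormal basis consisting of vectors $e_s$, for $s\in\N^{<\N}$, and
one more vector $e$. Define a continuous map $b:\NN\to X$ by
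\[
 b(\alpha)=\sum_{n\ge0}2^{-n}e_{\alpha\res n}.
\]

\begin{lemma}\label{span}
If $\tau:\NN\to\R$ is continuous, then the linear span $H$ of the vectors
$h(\alpha)=b(\alpha)+\tau(\alpha)e$ is $F_\sigma$ in $X$, and $e\notin H$.
\end{lemma}

\begin{proof}
For $k\ge1$ and a nonempty finite set $S\subseteq\N^k$, let $K_S$ be the set of
vectors
\[
 v=\sum_{s\in S}a_s\,h(\alpha_s),
 \qquad \alpha_s\in[s],\quad |a_s|\ge 1/k .
\]
Every nonzero element of $H$ has this form for large $k$, so $H$ is the union of
$\{0\}$ and the countably many sets $K_S$. For $v$ as above, $s\in S$, and a
finite sequence $u$ extending $s$,
\begin{equation}\label{coord}
 \langle v,e_u\rangle=
 \begin{cases}
  2^{-|u|}a_s&\text{if }\alpha_s\in[u],\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
In particular $\langle v,e_s\rangle\ne0$, so $v\neq e$. Thus $e\notin H$.

To see that $K_S$ is closed, take a convergent sequence of vectors $v^m\in K_S$,
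with parameters $a^m_s$ and $\alpha^m_s$. By \eqref{coord} with $u=s$, the
numbers $a^m_s$ converge to some $a_s$ with $|a_s|\ge1/k$. Again by
\eqref{coord}, if $n\ge k$ and $\alpha^m_s\res n\ne\alpha^l_s\res n$, then
$\|v^m-v^l\|\ge2^{-n}/k$. Hence the points $\alpha^m_s$ converge to some
$\alpha_s\in[s]$. Since $h$ is continuous,
$\lim_m v^m=\sum_{s\in S}a_sh(\alpha_s)\in K_S$.
\end{proof}

The next lemma is the Baire category theorem with a parameter.

\begin{lemma}\label{select}
Let $Z$ be a nonempty complete metric space, and let $R\subseteq\NN\times Z$ be
a $G_\delta$ set all of whose sections $R_\alpha=\{z:(\alpha,z)\in R\}$ are
dense. Then there is a continuous $\psi:\NN\to Z$ with $\psi(\alpha)\in R_\alpha$
for all $\alpha$.
\end{lemma}

\begin{proof}
Write $R=\bigcap_{n\ge1}O_n$ with each $O_n$ open. Starting from
$W_0(\alpha)=Z$, we choose nonempty open sets $W_n(\alpha)\subseteq Z$, locally
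constant in $\alpha$, such that for $n\ge1$
\begin{equation}\label{nest}
 \diam W_n(\alpha)\le2^{-n},\qquad
 \overline{W_n(\alpha)}\subseteq W_{n-1}(\alpha)\cap(O_n)_\alpha .
\end{equation}
Suppose $W_{n-1}$ is given. For any $\alpha$, density gives a point
$z\in W_{n-1}(\alpha)\cap(O_n)_\alpha$. As $O_n$ is open and $W_{n-1}$ is
locally constant, a single small ball about $z$ satisfies \eqref{nest}
throughout some cylinder containing $\alpha$. The maximal cylinders on which a
single ball works therefore partition $\NN$. Define $W_n$ by choosing such a
ball for each of them.

Let $\psi(\alpha)$ be the unique point of $\bigcap_nW_n(\alpha)$. It lies in
$R_\alpha$. The map $\psi$ is continuous because, for $n\ge1$, it varies by at
most $2^{-n}$ on any set where $W_n$ is constant.
\end{proof}

Fix a countable base $\mathcal U$ of nonempty open subsets of $X$.

\begin{lemma}\label{codes}
Let $Y$ be Polish. There are a Polish space $\mathcal C$ of \emph{codes} and
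partial maps $f_c$ from $X$ to $Y$, for $c\in\mathcal C$, such that:
\begin{enumerate}
\item[(a)] the partial map $(c,x)\mapsto f_c(x)$ is continuous and has
$G_\delta$ domain;
\item[(b)] every continuous map from a $G_\delta$ subset of $X$ to $Y$ equals
some $f_c$, with the same domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a complete metric and a countable base for $Y$. Let $I$ be the countable set
of triples $(n,U,B)$ in which $n\in\N$, $U\in\mathcal U$, and $B$ is the closure
of a basic open subset of $Y$ with $\diam B\le2^{-n}$. Let $\mathcal C=2^I$ be
the space of subsets of $I$. Call $(n,U,B)$ \emph{active} at $(c,x)$ if it
belongs to $c$ and $x\in U$. This is an open condition on $(c,x)$. We define
$f_c(x)$ exactly when
\begin{enumerate}
\item[(i)] every $n\in\N$ occurs in some active triple, and
\item[(ii)] the sets $B$ in the active triples have the finite intersection
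property.
\end{enumerate}
By completeness these sets $B$ then have a unique common point, which we take as
$f_c(x)$.

Condition (i) is $G_\delta$ and condition (ii) is closed. A triple $(n,U,B)$
active at $(c,x)$ stays active nearby, where it confines the values to $B$. This
proves (a).

For (b), let $g$ be continuous on $G=\bigcap_nO_n$, with each $O_n$ open, and put
\[
 c=\{(n,U,B)\in I: U\subseteq O_n\text{ and }g(U\cap G)\subseteq B\}.
\]
Then (i) holds at $(c,x)$ if and only if $x\in G$, and in that case every active
$B$ contains $g(x)$. So $f_c=g$.
\end{proof}

\section{Proof of the theorem}

Write $x\apart{c}x'$ if $f_c(x)$ and $f_c(x')$ are both defined and are not
$F$-equivalent. Since $F$ is $F_\sigma$, Lemma~\ref{codes}(a) shows that this is
a $G_\delta$ condition on $(c,x,x')$. Call a code $c$ a \emph{candidate} if the
$G_\delta$ set
\[
 D_c=\{x\in X: x\apart{c}x+e/n\ \text{ for all }n\ge1\}
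\]
is dense in $X$.

\medskip\noindent
\textbf{Step 1.} \emph{If $H$ is a linear subspace with $e\notin H$, then every
Baire-measurable reduction $f$ of $E_H$ to $F$ extends $f_c$ for some
candidate $c$.}

By (A) and Lemma~\ref{codes}(b), the restriction of $f$ to some dense $G_\delta$
set $G$ equals some $f_c$. Since $f$ is a reduction and $e/n\notin H$, the set
$D_c$ contains the comeager set $G\cap\bigcap_{n\ge1}(G-e/n)$. So $c$ is a
candidate.

In particular, if there are no candidates then $H=\{0\}$ is as required. Assume
from now on that there is one.

\medskip\noindent
\textbf{Step 2.} \emph{There is a continuous map $\alpha\mapsto c(\alpha)$ from
$\NN$ onto the set of candidates.}

The set of candidates is the projection to $\mathcal C$ of the nonempty
$G_\delta$ set
\[
 \bigl\{(c,(x_U)_{U\in\mathcal U})\in\mathcal C\times X^{\mathcal U}:
        x_U\in U\cap D_c\text{ for all }U\in\mathcal U\bigr\},
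\]
so this follows from (B).

\medskip\noindent
\textbf{Step 3.} \emph{Every section $R_\alpha$ of the following $G_\delta$ set
is dense in $X\times\R$:}
\[
 R=\bigl\{(\alpha,x,t)\in\NN\times X\times\R:
          x\apart{c(\alpha)}x+b(\alpha)+te\bigr\}.
\]

Fix $\alpha$ and $t$, and put $c=c(\alpha)$ and $z=b(\alpha)+te$. Let $x$ belong
to the comeager set $D_c\cap(D_c-z)$, and let $n\ge1$. The points $f_c(x+z)$ and
$f_c(x+z+e/n)$ are defined and are not $F$-equivalent. The point $f_c(x)$ is
also defined, and it cannot be equivalent to both. Hence $(x,t)$ or $(x,t+1/n)$
lies in $R_\alpha$. As $n$ is arbitrary, $(x,t)\in\overline{R_\alpha}$. For each
$t$ this holds for a dense set of $x$, so $R_\alpha$ is dense.

\medskip\noindent
\textbf{Step 4.} \emph{Diagonalization.}

Lemma~\ref{select}, with $Z=X\times\R$, gives continuous maps $\xi:\NN\to X$ and
$\tau:\NN\to\R$ such that
\begin{equation}\label{defeat}
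 \xi(\alpha)\apart{c(\alpha)}\xi(\alpha)+b(\alpha)+\tau(\alpha)e
 \qquad\text{for all }\alpha\in\NN .
\end{equation}
Let
\[
 H=\operatorname{span}_{\R}\{b(\alpha)+\tau(\alpha)e:\alpha\in\NN\}.
\]
By Lemma~\ref{span}, $H$ is $F_\sigma$ and $e\notin H$. Suppose that $f$ is a
Baire-measurable reduction of $E_H$ to $F$. By Steps 1 and 2, $f$ extends
$f_{c(\alpha)}$ for some $\alpha$. For this $\alpha$, the two points in
\eqref{defeat} differ by an element of $H$, but their images under $f$ are not
$F$-equivalent. This is a contradiction.

Finally, $E_H$ is $F_\sigma$ because subtraction is continuous. Since Borel maps
are Baire measurable, $E_H$ is not Borel reducible to $F$, so $F$ is not
universal. \qed

\begin{remark}
The theorem holds with any infinite-dimensional separable real Banach space $X$
in place of $\ell_2$. Such a space contains a normalized basic sequence
\cite[Theorem 1.a.5]{LT}; label its terms $e$ and $e_s$. By the Hahn--Banach
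theorem, its coordinate functionals extend to $X$ with norms bounded by some
$M$. Use them in place of the inner products in Lemma~\ref{span}. The bound
$2^{-n}/k$ becomes $2^{-n}/(kM)$, and nothing else changes.
\end{remark}

\begin{thebibliography}{9}

\bibitem{K}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in
Mathematics 156, Springer, 1995.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I: Sequence
Spaces}, Springer, 1977.

\bibitem{M}
E.~Michael, Selected selection theorems, \emph{Amer. Math. Monthly} \textbf{63}
(1956), 233--238.

\bibitem{R}
C.~Rosendal, Cofinal families of Borel equivalence relations and quasiorders,
\emph{J. Symbolic Logic} \textbf{70} (2005), 1325--1340.

\bibitem{W1}
R.~Wang, There is no universal $F_\sigma$ equivalence relation,
arXiv:2610.31052, 2026.

\bibitem{W2}
R.~Wang, No Borel upper bound for the $F_\sigma$ equivalence relations,
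arXiv:2611.02531, 2026.

\end{thebibliography}

\end{document}
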